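\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\zb}{\mathbf{z}}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\cor}{cor}

\title[Geometrically continuous splines without separability]{The dimension of geometrically continuous spline spaces below the degree of separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
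We study the space of $G^1$ splines of degree $k$ on a surface of arbitrary topology made of triangles and rectangles. Mourrain, Vidunas and Villamizar found its dimension when $k$ is large enough to separate the two vertices of each edge. For generic gluing data of arbitrary positive degrees, we remove this hypothesis and give a combinatorial formula for every $k\ge4$. It adds to their count a maximum over sets of edges. For all gluing data of degree at most $n$, we determine the dimension when $k\ge n+4$. The number of crossing vertices is then replaced by the number of certain connected subgraphs, which we call resonant. Examples show that this new term is needed and that the second formula can fail for $k=n+3$.
\end{abstract}

\maketitle

\section{Introduction}

Shapes of complex topology are commonly assembled from triangular and rectangular polynomial patches. Two patches join with a continuous tangent plane when their derivatives along the common edge satisfy a linear relation. The polynomial coefficients of this relation are the gluing data of the edge. Once they are fixed on a mesh $\cM$, the admissible coordinate functions of degree $k$ form a vector space $\cS^1_k(\cM)$, the space of $G^1$ splines. Its dimension is the number of degrees of freedom available for fitting or for isogeometric analysis, where low degrees are preferred.

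For $C^1$ splines on planar triangulations, the dimension was found by Morgan and Scott \cite{MS} for $k\ge5$, and by Alfeld, Piper and Schumaker \cite{APS} for $k=4$. Billera \cite{Bil}, using a result of Whiteley \cite{Whi}, reached lower degrees for generic positions of the vertices. For special positions the expected formula can fail in degree $3$ \cite{WD,Potu}. Bercovier and Matskewich \cite{BM} treat planar quadrilateral meshes in bidegree at least $4$.

For arbitrary topology and rational transition maps, the basic result is due to Mourrain, Vidunas and Villamizar \cite[Theorem 6.3]{MVV}; see also \cite{Vid}. Under compatibility conditions at the vertices, it states that
\[
\dim\cS^1_k(\cM)=\chi_k+F_+ ,
\]
where $\chi_k$ is the explicit count recalled in \eqref{eq:chi} and $F_+$ is the number of crossing vertices. It assumes that every edge is \emph{separable} in degree $k$, which means that the Taylor coefficients at its two ends can be prescribed independently. The degree needed for this grows with the degree of the gluing data, and it is at least $5$ on an edge with no crossing end.

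This approach has been extended to split quadrilaterals \cite{BMV}. A homological framework for all orders of smoothness is developed in \cite{MMVY}, with explicit $G^1$ formulas for two patches and for vertex stars with symmetric gluing. On mixed surface meshes, \cite{GKKTV} constructs bases of the subspace of splines which are $C^2$ at the vertices. We know of no formula for the full space on a general surface whose edges are not separable.

Our aim is to provide such formulas. The first one (Theorem \ref{thm:all}) needs no genericity. It replaces $F_+$ by the number of resonant components of a subgraph of the mesh. It contains the theorem of \cite{MVV}, needs no condition at crossing vertices, and applies to all gluing data of degree at most $n$ as soon as $k\ge n+4$. This bound is sharp. An explicit bound for separability, which can be smaller than $n+4$, is stated in \cite[Proposition 4.8]{MVV}. We show by an example that it does not hold in general.

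The second formula (Theorem \ref{thm:generic}) is our main result. For generic gluing data of any prescribed positive degrees, and for every $k\ge4$,
\[
\dim\cS^1_k(\cM)=\chi_k+\max_X\delta_k(X).
\]
Here $X$ runs over the sets of interior edges, and $\delta_k(X)$ is obtained by counting the edges, vertices, corners and components of $X$. The range of $k$ no longer depends on the gluing data. In particular, the count of \cite{MVV} is generically correct if and only if $\delta_k(X)\le0$ for all $X$. We do not settle the degrees $k\le3$, although we obtain partial results for bicubic splines.

Several ingredients are classical. The relation at a vertex of even valence is the vertex enclosure constraint \cite{Pet}. Its propagation along edges underlies the planar quartic results of \cite{APS,BM}, and a planar version of our nondegeneracy condition at even vertices is used in \cite{GS}. Placing the vertices of an abstract surface at generic points of the plane is an idea from \cite{Bil,Whi}. We combine these with a degeneration of the gluing data and with Rado's theorem on independent transversals \cite{Rado,Per}.

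Section 2 sets up the spline space. Sections 3 and 4 study the conditions along an edge and around a vertex. Section 5 treats arbitrary gluing data on a general mesh, and Section 6 treats generic data. Section 7 contains the examples.

\section{Splines on a topological surface}

We write $\cP_j$ for the space of real polynomials in $u$ of degree at most $j$, with $\cP_j=0$ for $j<0$. We put $w=u^2(1-u)^2$.

\subsection{Gluing data}

A \emph{topological surface} $\cM$ is a finite collection of triangles and rectangles, some of whose sides are identified in pairs by affine maps. We assume that it is connected. It may have a boundary and need not be orientable. It has $F_0$ vertices, $F_1$ edges, $F_\Box$ rectangles and $F_\Delta$ triangles. Its sets of edges and of interior edges are $\cM_1$ and $\cM_1^\circ$.

An edge has two \emph{ends} $e,\bar e$. The ends $e_1,e_2,\dots$ at a vertex are ordered, cyclically at an interior vertex and linearly at a boundary vertex. Two consecutive ends bound a \emph{corner} of a face. An \emph{even vertex} is an interior vertex of even valence.

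We consider continuous functions $f$ which are polynomials of degree at most $k$ on the triangles and of bidegree at most $(k,k)$ on the rectangles. Throughout, $k\ge4$, or else $k=3$ and there is no triangle.

Let $\tau$ be an interior edge between the faces $\sigma_1,\sigma_2$, and let $e$ be one of its ends. Put $t_i=1$ if $\sigma_i$ is a triangle and $t_i=0$ otherwise, and
\[
m_\tau=\min(t_1,t_2),\qquad t_\tau=\max(t_1,t_2).
\]
On $\sigma_i$ take affine coordinates $(u,v_i)$ in which the two sides of the corner at $e$ are the unit segments of the axes, with $\tau$ on the $u$-axis. For the pieces $f_1,f_2$ of $f$, set
\[
g=f_1(u,0)=f_2(u,0),\qquad
Y=(A,B,C)=\bigl(g',\ \partial_{v_1}f_1(u,0),\ \partial_{v_2}f_2(u,0)\bigr).
\]
The \emph{gluing data} of $\tau$ is a triple $\ab=(a,b,c)$ of polynomials without common factor, where $b$ and $c$ have no zero in $[0,1]$. The space $\cS^1_k(\cM)$ consists of the functions $f$ such that
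\[
E_\tau(f):=aA+bB+cC=0\qquad\text{for all }\tau\in\cM_1^\circ .
\]
This is the definition of \cite{MVV}, up to the numbering of the faces and the sign of $c$. We attach the index $\tau$ or $e$ to these objects when needed.

Passing from $e$ to $\bar e$ replaces $u$ by $1-u$ and makes the substitutions
\begin{equation}\label{eq:reverse}
Y\mapsto(-A,\,B-t_1A,\,C-t_2A),\qquad \ab\mapsto(-a-t_1b-t_2c,\,b,\,c).
\end{equation}
Thus $E_{\bar e}(u)=E_e(1-u)$. The end $e$ is \emph{crossing} if $a_e(0)=0$. A \emph{crossing vertex} is an interior vertex at which all ends are crossing.

We always assume the compatibility condition \cite[Condition 2.6]{MVV}, in the following equivalent form. At each vertex there is a \emph{fan}, that is, a vector $\ub_i=\ub_{e_i}\in\RR^2$ for each end, such that consecutive vectors are independent and
\begin{equation}\label{eq:fan}
a_i(0)\,\ub_i+b_i(0)\,\ub_{i-1}+c_i(0)\,\ub_{i+1}=0
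\end{equation}
for each end $e_i$ of an interior edge. Here $(a_i,b_i,c_i)$ is the gluing data seen from $e_i$, with $\sigma_1$ between $e_{i-1}$ and $e_i$.

\begin{definition}
The \emph{reduced degree} $n_\tau$ of the gluing data is the least integer $n$ such that
\begin{equation}\label{eq:degree}
\deg a\le n+1-m_\tau,\qquad \deg b\le n+t_1-m_\tau,\qquad \deg c\le n+t_2-m_\tau .
\end{equation}
We put $N_\tau=k+n_\tau-m_\tau$, so that $E_\tau(f)\in\cP_{N_\tau}$.
\end{definition}

By \eqref{eq:reverse}, $n_\tau$ does not depend on the chosen end. It satisfies $0\le n_\tau\le\max(\deg a,\deg b,\deg c)$.

\subsection{Coordinates and the expected dimension}

Let $\cC_k$ be the space of functions $f$ for which each vertex $\gamma$ carries a linear form $\nabla_\gamma$ on $\RR^2$ with $g_e'(0)=\nabla_\gamma(\ub_e)$ for all ends $e$ at $\gamma$. By \eqref{eq:fan}, this says that every $E_\tau(f)$ vanishes at $0$ and $1$. The Bernstein coefficients give the following coordinates on $\cC_k$.
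\begin{itemize}
\item \emph{Vertex coordinates.} These are the value $p_\gamma$ and the gradient $\nabla_\gamma$ at each vertex, and the \emph{twist} $s=\partial_u\partial_vf$ at each corner. They determine the four Bernstein coefficients nearest to each corner.
\item \emph{Coordinates of an edge.} These are the $k-3$ remaining coefficients on the edge, and the $k-3-t_i$ remaining coefficients in the next row of each adjacent face $\sigma_i$.
\item \emph{Face coordinates.} These are the other coefficients. There are $(k-3)^2$ in a rectangle and $\binom{k-4}2$ in a triangle.
\end{itemize}
The triple $Y_\tau$ depends only on the vertex coordinates and on those of $\tau$. If the vertex coordinates and $g_\tau$ are zero, then
\begin{equation}\label{eq:rows}
(B,C)\ \text{ runs through }\ w\cP_{k-4-t_1}\times w\cP_{k-4-t_2}.
\end{equation}

The spline space is the kernel of
\[
E=(E_\tau):\ \cC_k\longrightarrow\bigoplus_{\tau\in\cM_1^\circ}u(1-u)\cP_{N_\tau-2}.
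\]
Its dimension is therefore at least $\chi_k:=\dim\cC_k-\sum_{\tau\in\cM_1^\circ}(N_\tau-1)$. Put
\[
d_\tau(k)=2k+1-n_\tau-t_\tau\qquad(\tau\in\cM_1^\circ),
\]
and $d_\tau(k)=2k+3-t_1$ for a boundary edge of a face $\sigma_1$. Counting the coordinates gives
\begin{equation}\label{eq:chi}
\chi_k=(k-3)^2F_\Box+\binom{k-4}2F_\Delta+\sum_{\tau\in\cM_1}d_\tau(k)+4F_\Box+3F_\Delta-9F_1+3F_0 .
\end{equation}
In \cite{MVV}, $d_\tau(k)$ denotes the dimension of a space of syzygies. For a separable edge the two numbers agree, as the proof of Lemma \ref{lem:edge} shows.

\section{$G^1$ conditions along an edge}

In this section $\tau$ is a fixed interior edge, and we often omit it from the notation.

\subsection{Separable and tame edges}

The \emph{jet} at the end $e$ of a triple $(g,B,C)\in\cP_k\times\cP_{k-t_1}\times\cP_{k-t_2}$ is
\[
\bigl(g(0),\,A(0),\,B(0),\,C(0),\,B'(0),\,C'(0)\bigr).
\]
Let $\cH(e)$ be the space of jets which satisfy $E(0)=0$, and also $E'(0)=0$ if $e$ is crossing. The edge is \emph{separable} in degree $k$ if every element of $\cH(e)\times\cH(\bar e)$ is the pair of jets of a triple with $E=0$. This is the form in which separability enters the proof of \cite[Theorem 6.3]{MVV}.

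Let $h=\gcd(b,c)$ and
\[
\eta=\deg h+\min(n+t_1-m-\deg b,\ n+t_2-m-\deg c).
\]
Thus $\eta$ counts the common zeros of $b$ and $c$, including those at infinity, and $0\le\eta\le n$.

\begin{definition}
The edge is \emph{tame} in degree $k$ if it is separable or if
\begin{equation}\label{eq:tame}
k\ge 3+\max(\eta,\ n+t-\eta).
\end{equation}
For a tame edge we put $(h_\tau,\ell_\tau)=(h,k-\eta)$ if \eqref{eq:tame} holds, and $(h_\tau,\ell_\tau)=(1,k)$ otherwise. We define
\[
G_\tau=\{g:\ g'\in h_\tau\cP_{\ell_\tau-1}\},\qquad N'_\tau=N_\tau-k+\ell_\tau .
\]
\end{definition}

Note that $\dim G_\tau=\ell_\tau+1$, that $\ell_\tau\ge3$, and that $N'_\tau\ge k-m\ge3$.

\begin{lemma}\label{lem:edge}
Let $\tau$ be tame.
\begin{enumerate}
\item If $E_\tau=0$, then $g\in G_\tau$. If $g\in G_\tau$, then $E_\tau\in h_\tau\cP_{N'_\tau}$.
\item Every element of $wh_\tau\cP_{N'_\tau-4}$ equals $E_\tau(f)$ for some $f\in\cC_k$ with $g_\tau\in G_\tau$ whose only nonzero coordinates are those of $\tau$.
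\item If $\tau$ is separable and has $j$ non-crossing ends, then $\ell_\tau\ge3+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that \eqref{eq:tame} holds. The polynomials $b/h$ and $c/h$ are coprime. Their degrees are at most $n_1$ and $n_2$, where $n_i=n+t_i-m-\eta$, and one of these bounds is attained. In particular $bB+cC\in h\cP_{N-\eta}$, which gives the second assertion of (1).

If $E=0$, then $A=hq$ with $\deg(aq)\le N-\eta$, because $a$ and $h$ are coprime. If $\eta=\deg h$, then $\deg q\le k-1-\eta$. If $\eta>\deg h$, neither $b$ nor $c$ attains its bound in \eqref{eq:degree}. Then $\deg a=n+1-m$, and again $\deg q\le k-1-\eta$. This proves (1).

By Sylvester's theorem on coprime binary forms,
\[
(b/h)\,\cP_{i-n_1}+(c/h)\,\cP_{i-n_2}=\cP_i\qquad\text{for }i\ge n_1+n_2-1 .
\]
For $i=N-\eta-4$ this inequality reads $k\ge n+t-\eta+3$. Moreover $i-n_1=k-4-t_1$ and $i-n_2=k-4-t_2$. So (2) follows from \eqref{eq:rows}.

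Suppose now that $\tau$ is separable. Consider the map
\[
\cP_{k-1}\times\cP_{k-t_1}\times\cP_{k-t_2}\to\cP_N,\qquad Y\mapsto\ab\cdot Y,
\]
and let $Z_k$ be its kernel. The homogenizations of $a,b,c$ in the degrees \eqref{eq:degree} have no common zero. Hence the map is onto for large $k$, and then $\dim Z_k=d_\tau(k)$. Their module of syzygies is free of rank two \cite[Lemma 4.3]{MVV}. So $\dim Z_k=(k-k_1+1)_++(k-k_2+1)_+$, where $k_1,k_2$ are the values of $k$ at which its generators appear. Separability provides two elements of $Z_k$ with independent values at $0$, so $k\ge k_1,k_2$. Thus $\dim Z_k=d_\tau(k)$ and the map is onto.

Given a multiple of $w$ in $\cP_N$, choose a triple $(g,B,C)$ on which $E$ takes this value. Its jets lie in $\cH(e)\times\cH(\bar e)$. Subtracting a solution of $E=0$ with the same jets proves (2) when $(h_\tau,\ell_\tau)=(1,k)$. In that case (1) is trivial.

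Finally, at a non-crossing end, $E'(0)=0$ expresses $g''(0)$ in terms of the jet, with a nonzero coefficient on the free entry $B'(0)$. So on the solutions of $E=0$, the forms $g(0),g'(0),g(1),g'(1)$ and the second derivatives at the non-crossing ends are independent. By (1), $\ell_\tau+1\ge4+j$.
\end{proof}

\subsection{Traces on the edge}

\begin{lemma}\label{lem:trace}
Let $\tau$ be tame. The forms $g(0),g'(0),g(1),g'(1)$ are independent on $G_\tau$. If $\ell_\tau\ge5$, they remain independent when $g''(0),g''(1)$ are added. If $\ell_\tau=4$, the six forms satisfy exactly one relation. It can be written
\[
M_e=M_{\bar e},\qquad M_e=g_e(0)+\beta_e\,g_e'(0)+\theta_e\,g_e''(0),
\]
with real constants $\beta_e$ and $\theta_e>0$. If $h_\tau=1$, then $\beta_e=\frac12$ and $\theta_e=\frac1{12}$.
\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$ with $\ell_\tau\ge2j+1$. The functions with $g'=h_\tau q$ and $q\in\cP_{2j}$ form a subspace of $G_\tau$ of dimension $2j+2$. If such a function and its first $j$ derivatives vanish at $0$ and $1$, then $q$ is a multiple of $u^j(1-u)^j$ and $\int_0^1h_\tau q=0$. As $h_\tau$ has constant sign on $[0,1]$, we get $q=0$. This proves both independence statements.

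Let $\ell_\tau=4$. The numbers $g'(0),g''(0),g'(1),g''(1)$ are coordinates for the cubic $q=g'/h_\tau$. So $g(1)-g(0)=\int_0^1h_\tau q$ is a linear combination of them, and this is the only relation. Taking $q=u(1-u)^2$ gives
\[
\theta_e=\frac1{h_\tau(0)}\int_0^1u(1-u)^2h_\tau(u)\,du>0 .
\]
Taking $q=(1-u)^2$ then gives $\beta_e$. The stated values for $h_\tau=1$ follow.
\end{proof}

\section{$G^1$ conditions around a vertex}

Let $\gamma$ be a vertex. Put $D_i=\det(\ub_i,\ub_{i+1})$ and $\hat s_i=s_i/D_i$, where $s_i$ is the twist between $e_i$ and $e_{i+1}$. Let $e=e_i$ be an end of an interior edge. By \eqref{eq:fan}, the number $\kappa_i=b_i(0)D_{i-1}$ equals $c_i(0)D_i$. On $\cC_k$ we therefore have
\begin{equation}\label{eq:phi}
\varphi_e:=\frac{E_e'(0)}{\kappa_i}=\hat s_{i-1}+\hat s_i+\alpha_e\,g_e''(0)+\nabla_\gamma(\zb_e),
\end{equation}
where
\begin{gather}
\alpha_e=\frac{a_i(0)}{\kappa_i}=-\frac{\det(\ub_{i-1},\ub_{i+1})}{D_{i-1}D_i},\label{eq:alpha}\\
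\zb_e=\frac{a_i'(0)\ub_i+b_i'(0)\ub_{i-1}+c_i'(0)\ub_{i+1}}{\kappa_i}.\notag
\end{gather}
The end $e$ is crossing exactly when $\alpha_e=0$.

At an even vertex we write $(-1)^e=(-1)^i$ and $\zb_\gamma=\sum_e(-1)^e\zb_e$. We define the \emph{enclosure form}
\[
L_\gamma=\sum_{e\text{ at }\gamma}(-1)^e\varphi_e=\sum_{e\text{ at }\gamma}(-1)^e\alpha_e\,g_e''(0)+\nabla_\gamma(\zb_\gamma).
\]

\begin{lemma}\label{lem:vertex}
A nontrivial combination $\sum_i\lambda_i\varphi_{e_i}$ involves no twist if and only if $\gamma$ is even and $(-1)^i\lambda_i$ is constant.
\end{lemma}

\begin{proof}
Put $\lambda_i=0$ on boundary edges. The coefficient of $\hat s_i$ is $\lambda_i+\lambda_{i+1}$.
\end{proof}

At an even crossing vertex, $L_\gamma=\nabla_\gamma(\zb_\gamma)$ restricts the gradient unless $\zb_\gamma=0$. For valence four, the absence of this restriction is the second compatibility condition of \cite{MVV} (see Condition 2.7 and Lemma 2.8 there), which goes back to \cite{PF}. We do not assume it.

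\section{Arbitrary gluing data on a general mesh}

In this section all interior edges are tame. Let $\cC'_k\subset\cC_k$ be the subspace on which $g_\tau\in G_\tau$ for all $\tau\in\cM_1^\circ$.

\subsection{Reduction to the even vertices}

\begin{proposition}\label{prop:reduce}
Let $\Lambda$ be the space of families $(\lambda_\gamma)$, indexed by the even vertices, such that $\sum\lambda_\gamma L_\gamma=0$ on $\cC'_k$. Then $\dim\cS^1_k(\cM)=\chi_k+\dim\Lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:trace}, the vertex coordinates remain free on $\cC'_k$, and $\cC_k'$ has codimension $\sum_\tau(k-\ell_\tau)$ in $\cC_k$. By Lemma \ref{lem:edge}(1), $\cS^1_k(\cM)$ is the kernel of
\[
E:\ \cC'_k\longrightarrow T=\bigoplus_\tau u(1-u)h_\tau\cP_{N'_\tau-2},
\]
and $\dim\cC'_k-\dim T=\chi_k$. By Lemma \ref{lem:edge}(2), the image contains $\bigoplus wh_\tau\cP_{N'_\tau-4}$. As $N'_\tau\ge3$, the derivatives at the ends are coordinates on the quotient of $T$ by this subspace. So the cokernel is dual to the space of linear relations among the $\varphi_e$ on $\cC'_k$. By Lemma \ref{lem:vertex}, this space is isomorphic to $\Lambda$.
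\end{proof}

\subsection{The dimension formula}

Let $\Gamma$ be the graph formed by all vertices of $\cM$ and by the interior edges with no crossing end. If $e$ is an end at an even vertex and its edge has $\ell_\tau=4$, put $\rho_e=(-1)^e\alpha_e/\theta_e$.

\begin{definition}
A connected component $K$ of $\Gamma$ is \emph{resonant} if the following conditions hold.
\begin{enumerate}
\item[(R1)] All vertices of $K$ are even. Every non-crossing end at a vertex of $K$ belongs to an edge of $K$ with $\ell_\tau=4$.
\item[(R2)] At each vertex $\gamma$ of $K$, summing over the non-crossing ends,
\[
\sum_e\rho_e=0,\qquad \sum_e\rho_e\beta_e\ub_e=\zb_\gamma .
\]
\item[(R3)] There are nonzero numbers $\lambda_\gamma$, $\gamma\in K$, such that $\lambda_\gamma\rho_e+\lambda_{\gamma'}\rho_{\bar e}=0$ for every edge of $K$ with ends $e$ at $\gamma$ and $\bar e$ at $\gamma'$.
\end{enumerate}
The number of resonant components is denoted $R_k$.
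\end{definition}

Condition (R3) says that the product of the ratios $-\rho_e/\rho_{\bar e}$ along each cycle of $K$ is $1$.

\begin{theorem}\label{thm:all}
Suppose that every interior edge is tame in degree $k$, and that $\ell_\tau\ge4$ whenever $\tau$ has a non-crossing end at an even vertex. Then
\[
\dim\cS^1_k(\cM)=\chi_k+R_k .
\]
\end{theorem}

\begin{proof}
We show that $\dim\Lambda=R_k$. The forms $L_\gamma$ are expressed in the variables $p_\gamma$, $\nabla_\gamma$ and $g_e''(0)$, where $e$ runs over the ends of the edges with $\ell_\tau\ge4$. By Lemma \ref{lem:trace}, the relations among these variables on $\cC'_k$ are generated by the equations $M_e=M_{\bar e}$ of the edges with $\ell_\tau=4$. Hence $\lambda\in\Lambda$ if and only if there is a formal identity
\[
\sum_\gamma\lambda_\gamma L_\gamma=\sum_e\mu_eM_e,\qquad \mu_{\bar e}=-\mu_e,
\]
where $e$ runs over the ends of the edges with $\ell_\tau=4$.

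Compare the coefficients of $g_e''(0)$ for an end $e$ at $\gamma$. If $\gamma$ is not even and $\ell_\tau=4$, we get $\mu_e=0$. If $\gamma$ is even, we get $\lambda_\gamma\alpha_e=0$ when $\ell_\tau\ge5$, and $\mu_e=\lambda_\gamma\rho_e$ when $\ell_\tau=4$. The coefficients of $p_\gamma$ and $\nabla_\gamma$ then say that (R2) holds wherever $\lambda_\gamma\ne0$.

Suppose that $\lambda_\gamma\neq0$, and let $e$ be a non-crossing end at $\gamma$. Then $\ell_\tau=4$ and $\mu_{\bar e}=-\mu_e\ne0$. So $\bar e$ is a non-crossing end at an even vertex $\gamma'$, and $\lambda_{\gamma'}=-\lambda_\gamma\rho_e/\rho_{\bar e}\neq0$. The support of $\lambda$ is therefore a union of resonant components, and on each of them $\lambda$ is determined by one value. Conversely, the numbers in (R3), extended by zero, satisfy all these equations.
\end{proof}

\begin{corollary}\label{cor:all}
\leavevmode
\begin{enumerate}
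\item If $n_\tau\le n$ for all $\tau$, then $\dim\cS^1_k(\cM)=\chi_k+R_k$ for every $k\ge n+4$.
\item If moreover no end is crossing, then $R_k\le1$, and $R_k=0$ unless $\cM$ is closed and all its vertices are even.
\item If all interior edges are separable, the theorem applies, and $R_k$ is the number of even crossing vertices with $\zb_\gamma=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from $0\le\eta\le n$ and $t\le1$. In (2), a resonant component contains all the edges at its vertices, so it is the whole graph of $\cM$. In (3), Lemma \ref{lem:edge}(3) gives the hypothesis of the theorem, and gives $\ell_\tau\ge5$ on the edges of $\Gamma$. A component satisfying (R1) is then a single even crossing vertex, and (R2) reads $\zb_\gamma=0$.
\end{proof}

Under the hypotheses of \cite[Theorem 6.3]{MVV}, part (3) gives $R_k=F_+$, and we recover that theorem.

\section{Generic gluing data on a general mesh}

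In this section the graph of $\cM$ has no loops or multiple edges, and interior vertices have valence at least three. We prescribe an integer $n_\tau\ge1$ for each interior edge, and compute $N_\tau$, $d_\tau(k)$ and $\chi_k$ from it. Except in Section \ref{sec:cubic}, $k\ge4$.

An interior edge has type TT, TR or RR according to whether it lies on two, one or no triangles. For type TR we let $\sigma_2$ be the rectangle.

\subsection{The space of gluing data and a lower bound}

Choose any vectors $\ub_e$ such that consecutive ones are independent. By \eqref{eq:fan} and \eqref{eq:reverse}, they determine $\ab_\tau(0)$ and $\ab_\tau(1)$ up to factors. Let $\vb_0,\vb_1$ be these two vectors, scaled so that their last entry is $1$. The triples which satisfy \eqref{eq:degree} and are compatible with the fans are
\begin{equation}\label{eq:param}
\ab_\tau=\omega_0(1-u)\,\vb_0+\omega_1u\,\vb_1+u(1-u)\,\ab^\circ ,
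\end{equation}
where $\omega_0,\omega_1\in\RR$ and $\ab^\circ$ satisfies the bounds \eqref{eq:degree} lowered by two. All these parameters together range over a Zariski open subset $\Omega$ of a real vector space.

At every point of $\Omega$ we define $\cS^1_k(\cM)$ as the kernel of $E$, even if some triple has a common factor or $bc$ vanishes in $[0,1]$. The matrix of $E$ is rational in the parameters, with no pole in $\Omega$. So the dimension takes its minimum outside a proper algebraic subset. We call this minimum the \emph{generic dimension}. The gluing data with $b,c>0$ on $[0,1]$ and non-overlapping fans, as required in \cite[Section 2.4]{MVV}, contain a nonempty open subset of $\Omega$. Almost all of them give the generic dimension.

For $X\subset\cM_1^\circ$, let $v(X)$ and $\comp(X)$ be the numbers of vertices and of connected components of the graph formed by the edges of $X$. Let $\cor(X)$ be the number of corners with at least one side in $X$. Define
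\[
\delta_k(X)=\sum_{\tau\in X}\bigl(9-d_\tau(k)\bigr)-3v(X)+\comp(X)-\cor(X),
\]
so that $\delta_k(\emptyset)=0$. Let $\cC_k(X)=\{f\in\cC_k: Y_\tau=0\text{ for }\tau\in X\}$. Sums over $\tau\notin X$ will run over interior edges.

\begin{lemma}\label{lem:lower}
At every point of $\Omega$ and for every $X$,
\[
\dim\cS^1_k(\cM)\ \ge\ \dim\cC_k(X)-\sum_{\tau\notin X}(N_\tau-1)\ =\ \chi_k+\delta_k(X).
\]
\end{lemma}

\begin{proof}
The inequality holds because $E_\tau$ vanishes on $\cC_k(X)$ for $\tau\in X$. The condition $Y_\tau=0$ says that the Bernstein coefficients on $\tau$ and in the two adjacent rows are all equal. So $f\in\cC_k(X)$ if and only if the gradients at the vertices of $X$ and the twists at its corners vanish, the vertex values are constant on each component of $X$, and the coordinates of each $\tau\in X$ equal this constant. The codimension of $\cC_k(X)$ is thus
\[
3v(X)-\comp(X)+\cor(X)+\sum_{\tau\in X}(3k-9-t_1-t_2).
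\]
It remains to note that $N_\tau-1-(3k-9-t_1-t_2)=9-d_\tau(k)$.
\end{proof}

We shall show that the best of these bounds is attained. The idea is to degenerate the gluing data to reference data of low degree, in such a way that each lost degree leaves one generic linear condition on its edge.

\subsection{Reference data}

Choose a point $P(\gamma)\in\RR^2$ for each vertex and a number $x_e$ for each end of an RR edge. We take all the coordinates and all the $x_e$ algebraically independent over $\mathbb{Q}$. Put $x_e=1$ for the other ends. If $e$ leads from $\gamma$ to $\gamma'$, set
\[
\ub_e=x_e\bigl(P(\gamma')-P(\gamma)\bigr).
\]
With these fans, the \emph{reference data} are $\ab^0_\tau=(a^0,b^0,1)=(1-u)\vb_0+u\vb_1$. We use the superscript $0$ for the objects they define. In particular $\cS^0\subset\cC_k$ is the kernel of $E^0$.

We will use the following consequence of \eqref{eq:alpha}:
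\begin{equation}\label{eq:scale}
\text{replacing $\ub_e$ by $x\ub_e$ divides $\alpha_e$ by $x^2$ and changes no other $\alpha_{e'}$.}
\end{equation}

\begin{lemma}\label{lem:ref}
The reference data have the following properties.
\begin{enumerate}
\item Every $\alpha_e$ is nonzero, and $\sum_e(-1)^e\alpha_e\ne0$ at each even vertex.
\item On TT and TR edges, $n^0_\tau=0$. On RR edges, $n_\tau^0=1$ and $b^0$ is not constant.
\item The map $E^0_\tau$ sends the functions described in \eqref{eq:rows} onto $w\cP_{N^0_\tau-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ends at a vertex lead to distinct vertices. So the vectors of one fan have algebraically independent coordinates, and (1) follows from \eqref{eq:alpha} and \eqref{eq:scale}.

Let $\tau$ lead from $\gamma$ to $\gamma'$. Let $\gamma_i$ and $\gamma_i'$ be the other neighbours of $\gamma$ and $\gamma'$ in $\sigma_i$. For type TT, \eqref{eq:fan} and \eqref{eq:reverse} show that $\vb_0$ and $\vb_1$ both equal the solution $(a,b,1)$ of
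\begin{equation}\label{eq:affine}
a\bigl(P(\gamma')-P(\gamma)\bigr)+b\bigl(P(\gamma_1)-P(\gamma)\bigr)+P(\gamma_2)-P(\gamma)=0 .
\end{equation}
Thus $\ab^0_\tau$ is constant. For type TR, \eqref{eq:degree} holds with $n=0$.

For type RR, specialize all $x_e$ to $1$, and let $l(\cdot)$ be the signed distance of $P(\cdot)$ from the line $P(\gamma)P(\gamma')$. Then $b^0(0)=-l(\gamma_2)/l(\gamma_1)$ and $b^0(1)=-l(\gamma_2')/l(\gamma_1')$. Equality would mean $l(\gamma_2)l(\gamma_1')=l(\gamma_1)l(\gamma_2')$, where only the right side depends on $P(\gamma_1)$. This proves (2).

For types TT and TR we have $N^0_\tau=k-t_2$, and the term $C$ alone gives (3). For type RR we have $N^0_\tau=k+1$ and $b^0\cP_{k-4}+\cP_{k-4}=\cP_{k-3}$.
\end{proof}

Put $r_\tau=n_\tau-n^0_\tau$. Then $r_\tau\ge0$, and $r_\tau\ge1$ unless $\tau$ has type RR. Let $\Xi_\tau=\RR^3$ for type RR, and $\Xi_\tau=\RR^2\times\{0\}$ otherwise.

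\subsection{Degeneration}

In this subsection we exclude one case, the tetrahedron with $n_\tau=1$ on all six edges. It is treated in the proof of Theorem \ref{thm:generic}.

\begin{lemma}\label{lem:move}
For each TT edge $\tau$ choose generic vectors $\xi_{\tau j}\in\Xi_\tau$, $1\le j\le r_\tau$. There is a deformation $\ub_e+\epsilon\dot\ub_e$ of the reference fans such that, on every TT edge,
\[
\zeta_\tau:=\frac{d}{d\epsilon}(\vb_1-\vb_0)\Big|_{\epsilon=0}=\sum_j\lambda_{\tau j}\,\xi_{\tau j}\qquad\text{with all }\lambda_{\tau j}\ne0 .
\]
\end{lemma}

\begin{proof}
For a function $Q$ on the vertices, let $J_\tau(Q)$ be the left side of \eqref{eq:affine} with $Q$ in place of $P$ and with the same $a,b$. Let $Q_\gamma$ take the value $0$ at $\gamma$, and the value $\dot\ub_e$ at the vertex to which an end $e$ at $\gamma$ leads. The deformed vectors $\vb_0$ and $\vb_1$ solve \eqref{eq:affine} for the points $P+\epsilon Q_\gamma$ and $P+\epsilon Q_{\gamma'}$ respectively. Identify $(\xi_1,\xi_2,0)\in\Xi_\tau$ with the vector $\xi_1(P(\gamma')-P(\gamma))+\xi_2(P(\gamma_1)-P(\gamma))$. Differentiating gives
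\[
\zeta_\tau=J_\tau(Q_\gamma)-J_\tau(Q_{\gamma'}).
\]

Let $K$ be the space of real functions $\mu$ on $\cM_1$, supported on the TT edges, such that $\sum\mu_\tau\zeta_\tau=0$ for all deformations. The formula for $\zeta_\tau$ acts on the two coordinates of $\RR^2$ separately and in the same way. So a family $(\zeta_\tau)$ comes from a deformation if and only if $\sum\mu_\tau\zeta_\tau=0$ for all $\mu\in K$.

Let $\mu\in K$. The coefficient of $\dot\ub_{e_i}$ gives a linear relation among the values of $\mu$ on the edges of $e_{i-1},e_i,e_{i+1}$. The first and last of these have nonzero coefficients if their edges have type TT. Hence $\mu$ vanishes on all edges at a vertex if it vanishes on two consecutive ones, or if the vertex is on the boundary. So if $\mu$ vanishes on the sides of one face, it vanishes on the sides of the adjacent faces, and $\mu=0$ by connectedness. In particular $K=0$ if $\cM$ has a rectangle or a boundary edge. We can then take $\lambda_{\tau j}=1$.

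Let now $\cM$ be a closed triangulation other than the tetrahedron, so that it has at least six faces. We need a linear relation with all coefficients nonzero among the vectors $\mathrm{ev}_\tau\otimes\xi_{\tau j}\in K^*\otimes\RR^2$, where $\mathrm{ev}_\tau(\mu)=\mu_\tau$. Fix $\tau$. At least four faces do not contain $\tau$. Two of them have no common side, since four pairwise adjacent triangles would form all of $\cM$. The evaluations on the sides of any face span $K^*$. So the six vectors with $j=1$ on the sides of these two faces span $K^*\otimes\RR^2$ when $\xi=(1,0)$ on the first face and $\xi=(0,1)$ on the second. They therefore span it for generic $\xi$. Thus each $(\tau,j)$ occurs in some relation, and a generic relation has all coefficients nonzero.

For the tetrahedron, all the $J_\tau$ are nonzero multiples of one form. So $\zeta_\tau$ is a fixed nonzero multiple of $Z_\gamma-Z_{\gamma'}$, where the four points $Z_\gamma\in\RR^2$ are arbitrary. Choose an edge $\tau_0$ with $r_{\tau_0}\ge2$. The other five edges form two triangles. We can therefore choose four distinct points for which $\zeta_\tau$ is parallel to $\sum_j\xi_{\tau j}$ on these five edges. The vector $\zeta_{\tau_0}$ is nonzero and does not depend on the $\xi_{\tau_0j}$. It is a combination of these generic vectors with nonzero coefficients.
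\end{proof}

We use Rado's theorem in its defect form \cite{Rado,Per}: \emph{if $\Phi_1,\dots,\Phi_r$ are nonempty subsets of a finite-dimensional vector space, the largest rank of a family $\phi_1\in\Phi_1,\dots,\phi_r\in\Phi_r$ equals}
\[
\min_{I\subset\{1,\dots,r\}}\Bigl(\operatorname{rank}\bigcup_{i\in I}\Phi_i+r-|I|\Bigr).
\]
Put $\cS^0(X)=\cS^0\cap\cC_k(X)$ and
\[
\psi(X)=\dim\cS^0(X)-\sum_{\tau\notin X}r_\tau .
\]

\begin{proposition}\label{prop:degen}
The generic dimension is at most $\max_X\psi(X)$.
\end{proposition}

\begin{proof}
A \emph{point condition} on $\tau$ is a linear form $f\mapsto\xi\cdot Y_\tau(y)$ with $\xi\in\Xi_\tau$ and $y\in\RR$. Choose $r_\tau$ generic point conditions $(\xi_j,y_j)$ on each edge $\tau$, and let $V$ be their common kernel in $\cS^0$. On $\cS^0$, the equalities $A=B=0$ imply $C=0$. So the common kernel of all point conditions on $\tau$ is $\cS^0(\{\tau\})$. A generic choice has the largest possible rank, and Rado's theorem gives $\dim V\le\max_X\psi(X)$.

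It remains to find a point of $\Omega$ at which $\dim\cS^1_k(\cM)\le\dim V$. Deform the fans as in Lemma \ref{lem:move}. On an edge $\tau$, put $\pi=\prod_j(u-y_j)$ and $\pi_j=\pi/(u-y_j)$. For types TR and RR, let
\[
\ab_\epsilon=\pi\,\bigl((1-u)\vb_0(\epsilon)+u\vb_1(\epsilon)\bigr)+\epsilon\,u(1-u)\sum_j\pi_j\,\xi_j .
\]
For type TT, write $\vb_1(\epsilon)-\vb_0(\epsilon)=\epsilon\sum_j\xi_j(\epsilon)$ with $\xi_j(\epsilon)\to\lambda_{\tau j}\xi_j$ as $\epsilon\to0$, and let
\[
\ab_\epsilon=\pi\,\vb_0(\epsilon)+\epsilon\,u\sum_j(1-y_j)\,\pi_j\,\xi_j(\epsilon).
\]
In all cases $\ab_\epsilon$ satisfies \eqref{eq:degree}, and its values at $0$ and $1$ are $\pi(0)\vb_0(\epsilon)$ and $\pi(1)\vb_1(\epsilon)$. We thus obtain a point of $\Omega$. As $\epsilon\to0$, the triple $\ab_\epsilon$ tends to $\pi\ab^0$, and $\epsilon^{-1}\ab_\epsilon(y_j)$ tends to a nonzero multiple of $\xi_j$.

For $\epsilon\ne0$, the polynomial $\ab_\epsilon\cdot Y$ is zero if and only if its Euclidean quotient by $\pi$ is zero and $\epsilon^{-1}\ab_\epsilon(y_j)\cdot Y(y_j)=0$ for all $j$. In the coordinates of $\cC_k$, this linear system has a limit as $\epsilon\to0$. The limit says that $\ab^0\cdot Y=0$ and $\xi_j\cdot Y(y_j)=0$ on each edge, so its kernel is $V$. The claim follows from the semicontinuity of rank.
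\end{proof}

\subsection{Independence of the remaining conditions}

\begin{proposition}\label{prop:indep}
Let $X$ be maximal for inclusion among the sets which maximize $\psi$. Then $\psi(X)=\chi_k+\delta_k(X)$.
\end{proposition}

\begin{proof}
Since $N_\tau=N^0_\tau+r_\tau$, it suffices by the equality in Lemma \ref{lem:lower} to prove that
\[
E^0:\ \cC_k(X)\longrightarrow\bigoplus_{\tau\notin X}u(1-u)\cP_{N_\tau^0-2}
\]
is onto. By Lemma \ref{lem:ref}(3), this holds if the forms $\varphi_e$ of the reference data, for the ends of the interior edges outside $X$, are independent on $\cC_k(X)$. Suppose that $\sum\lambda_e\varphi_e=0$ is a nontrivial relation.

If $k\ge5$, the coordinates of an edge outside $X$ let us vary one second derivative $g_e''(0)$ and no other term of \eqref{eq:phi}. This gives $\lambda_e\alpha_e=0$ for all $e$, a contradiction. So $k=4$. Let $U$ be the nonempty set of edges with an end at which $\lambda_e\ne0$. We shall show that $\psi(X\cup U)\ge\psi(X)$, contrary to the choice of $X$.

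\emph{Step 1: the shape of $U$.} Varying the middle coefficient of an edge $\tau\notin X$ adds a multiple of $w$ to $g_\tau$. Hence $\lambda_e\alpha_e+\lambda_{\bar e}\alpha_{\bar e}=0$, and $\lambda$ is nonzero at both ends of each edge of $U$. Varying the twist at a corner with no side in $X$ gives $\lambda_{e_i}+\lambda_{e_{i+1}}=0$, where $\lambda=0$ on boundary edges.

Suppose that a vertex $\gamma$ of $U$ is not a vertex of $X$. By Lemma \ref{lem:vertex} it is even, and $(-1)^e\lambda_e$ is a nonzero constant at $\gamma$. Increasing the coordinate $p_\gamma$ by $1$ changes $g_e''(0)$ by $-12$ for each end at $\gamma$, and changes no other term of \eqref{eq:phi}. So $\sum_e(-1)^e\alpha_e=0$, contrary to Lemma \ref{lem:ref}(1).

Thus every vertex of $U$ is a vertex of $X$, and its gradient vanishes on $\cC_k(X)$. Moreover the ends of $U$ are arranged in \emph{runs}, that is, sequences of consecutive ends which are preceded and followed by an end of $X$.

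\emph{Step 2: the RR edges of $U$.} For an end $e$ at $\gamma$ of an edge $\tau\in U$, we have on $\cC_k(X)$
\begin{equation}\label{eq:run}
\varphi_e=\hat s_{i-1}+\hat s_i+\alpha_e\,g_e''(0),\qquad g_e''(0)=12(p_\tau-p_\gamma),
\end{equation}
where $p_\tau$ is the middle Bernstein coefficient on $\tau$. Regard these forms as a system in the free normalized twists $\hat s$, the $p_\tau$, and the values on the components of $X$. It depends on the reference data only through the $\alpha_e$.

Let $e$ be an end of an RR edge of $U$. By \eqref{eq:scale}, changing $x_e$ changes $\alpha_e$ alone. By algebraic independence, this cannot increase the rank of the system. As $\lambda_e\ne0$, the form $\varphi_e$ is a combination of the other forms. So $g_e''(0)$ is a combination of them as well, and it vanishes on $\cS^0(X)$. The same holds at $\bar e$. For $f\in\cS^0(X)$, the cubic $g_\tau'$ thus has double zeros at $0$ and $1$, and $g_\tau$ is constant.

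\emph{Step 3: the other edges of $U$.} Let $U'$ be the set of TT and TR edges of $U$, and let $T$ be a maximal forest in $U'$. Impose on $f\in\cS^0(X)$ one linear condition for each $\tau\in U'$, namely $g_\tau(0)=g_\tau(1)$ if $\tau\in T$ and $g_\tau''(0)=0$ otherwise. Then $f$ has equal values at the two vertices of each edge of $U$. So $g_\tau=\text{const}+q_\tau w$ for $\tau\in U$, with $q_\tau=0$ outside $T$.

The twists at the two extreme corners of a run vanish. The alternating sum of the equations $\varphi_e=0$ along the run therefore reads $\sum\pm\alpha_eq_\tau=0$. So no vertex lies on exactly one edge with $q_\tau\neq0$. As $T$ is a forest, all $q_\tau$ are zero. By \eqref{eq:run}, the twists along each run now vanish one after the other.

On an edge of $U$ we thus have $A=0$, and $B,C$ are constant multiples of $w$ with $b^0B+C=0$. If $\sigma_1$ is a triangle, then $B=0$. Otherwise $b^0$ is not constant, and again $B=0$. Hence $f\in\cS^0(X\cup U)$. We have shown that
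\[
\dim\cS^0(X)-\dim\cS^0(X\cup U)\le|U'|\le\sum_{\tau\in U}r_\tau ,
\]
which means that $\psi(X\cup U)\ge\psi(X)$.
\end{proof}

\subsection{The generic dimension formula}

\begin{theorem}\label{thm:generic}
Let $\cM$ be a topological surface without loops or multiple edges, whose interior vertices have valence at least three. Prescribe any reduced degrees $n_\tau\ge1$. For every $k\ge4$ and for generic gluing data,
\[
\dim\cS^1_k(\cM)=\chi_k+\max_{X\subset\cM_1^\circ}\delta_k(X),
\]
where $\chi_k$ is given by \eqref{eq:chi} and
\[
\delta_k(X)=\sum_{\tau\in X}(n_\tau+t_\tau+8-2k)-3v(X)+\comp(X)-\cor(X).
\]
For all gluing data of reduced degrees at most $n_\tau$, the same number is a lower bound for the dimension.
\end{theorem}

\begin{proof}
The lower bound is Lemma \ref{lem:lower}. The upper bound follows from Propositions \ref{prop:degen} and \ref{prop:indep}, except for the tetrahedron with all $n_\tau=1$.

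In that case take the fans with $\ub_1+\ub_2+\ub_3=0$, and the data $(1-4u,1,1)$ on every edge. This triple is invariant under \eqref{eq:reverse}. It has $n=\eta=t=1$, so \eqref{eq:tame} holds for $k\ge4$. There is no even vertex, and Theorem \ref{thm:all} gives the dimension $\chi_k=\chi_k+\delta_k(\emptyset)$.
\end{proof}

The maximum can often be evaluated at once.

\begin{corollary}
Let $\cM$, $n_\tau$ and $k$ be as in the theorem.
\begin{enumerate}
\item If $2k\ge n_\tau+t_\tau+6$ for all $\tau$, the generic dimension is $\chi_k$.
\item Let $\cM$ be combinatorially the boundary of a convex polyhedron, and let $n_\tau+t_\tau=n'$ on all edges. If $2k\ge n'+5$, the generic dimension is $\chi_k$. Otherwise it is $1+(k-3)^2F_\Box+\binom{k-4}2F_\Delta$, and this exceeds $\chi_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
An interior edge is a side of four corners, so $\cor(X)\ge2|X|$. This gives (1). If $2k\ge n'+5$, it gives $\delta_k(X)\le|X|-3v(X)+\comp(X)$, which is at most $0$ by planarity.

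Let $2k\le n'+4$. Since $\cor(\cM_1)=2F_1$,
\[
\delta_k(\cM_1)-\delta_k(X)\ge2|\cM_1\setminus X|-3\bigl(F_0-v(X)\bigr)-\comp(X)+1 .
\]
The spanning subgraph with edge set $X$ has $q=F_0-v(X)+\comp(X)$ components. If $q=1$, the right side is nonnegative. If $q\ge2$, at least three edges leave each component, because the graph of a polyhedron is $3$-connected. Then $2|\cM_1\setminus X|\ge3q$ and the right side is positive. So the maximum is attained at $\cM_1$ and not at $\emptyset$. The dimension is then $\dim\cC_k(\cM_1)$, which is the stated number.
\end{proof}

\subsection{Bicubic splines}\label{sec:cubic}

We do not know whether Theorem \ref{thm:generic} holds for $k=3$ on every mesh of rectangles. The next result covers $n_\tau=1$ on all such meshes of a disc or a sphere, since their graphs are planar and bipartite.

\begin{proposition}
Suppose that all faces are rectangles, that all $n_\tau=1$, and that $|X|\le2v(X)$ for every $X\subset\cM_1^\circ$. Then the generic dimension of $\cS^1_3(\cM)$ is $\chi_3$.
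\end{proposition}

\begin{proof}
By Hall's theorem, the interior edges can be oriented with in-degree at most two at each vertex. Suppose that an interior vertex has in-degree zero. Some directed path from it reaches the boundary or a vertex of in-degree two, since otherwise every reachable vertex would have more outgoing than incoming edges. By reversing such paths, we give every interior vertex an incoming edge.

Let $u$ increase along each oriented edge. Take generic fans, and write $\vb_i=(a_i,b_i,1)$. In \eqref{eq:param} take $\omega_0=1$, $\omega_1=0$ and $\ab^\circ=(y_\tau,0,0)$ with generic $y_\tau$. Then $E_\tau=(1-u)q$, where $q=(a_0+y_\tau u)A+b_0B+C$ is a cubic with $q(0)=0$. It suffices to show that the forms $q'(0),q'(1),q(1)$ of all edges are independent.

Up to sign, the twist part of $q'(0)$ or $q'(1)$ is $b_0s+s'$, where $s,s'$ are the two twists at that end. At a boundary vertex these parts are independent. At an interior vertex they are independent unless a product of the numbers $b_0^{\pm1}$, one for each edge, equals $\pm1$. This does not happen, because the factor of an incoming edge varies with the fan at its tail, and no other factor depends on that fan.

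The form $q(1)$ involves no twist. By \eqref{eq:fan}, it is the gradient at the head applied to $(a_1-a_0-y_\tau)\ub_i+(b_0-b_1)\ub_{i-1}$. Since $b_0\ne b_1$ and $y_\tau$ is generic, the at most two such forms at a vertex are independent.
\end{proof}

\section{Examples}

\subsection{An edge which separates late}

Let $Q$ and $P$ be the monic orthogonal polynomials of degrees $j$ and $j+1$ for the Lebesgue measure on $[0,1]$. By the Christoffel--Darboux formula, $W=QP'-PQ'$ is positive on $\RR$. Glue two triangles with the data
\[
\ab=(-PP',\ W+P^2,\ W),
\]
of degree $n=2j+2$. Its entries are coprime, because the zeros of $P$ are real. It is the cross product of
\[
S_1=(Q,\ Q',\ P-Q'),\qquad S_2=(P,\ P',\ -P'),
\]
so these two vectors form a basis of its syzygies. Their coefficients of degree $j+1$ are independent. Hence a spline of degree $k$ has $Y=q_1S_1+q_2S_2$ with $q_1,q_2\in\cP_{k-j-2}$. For $k\le2j+1$, orthogonality gives
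\[
g(1)-g(0)=\int_0^1(q_1Q+q_2P)=0 .
\]
The edge is therefore not separable for any $k<n$.

In the notation of \cite{MVV} we have $\mu=\nu=j+1$ and $m=1$. Proposition 4.8 there asserts separability for $k\ge\nu+m+4=j+6$, which fails when $j\ge5$. Its proof assumes that this integral can be adjusted by adding multiples of $w$ to $q_1$ and $q_2$. The dimension formula of \cite{MVV} for separable edges is not affected.

\subsection{A cylinder}

Take a cylinder made of two rings of $L\ge3$ rectangles, with interior vertices $\gamma_j$, $j\in\mathbb{Z}/L$. Let $n\ge1$. On each edge from $\gamma_j$ to $\gamma_{j+1}$ use the data $(a,1,1)$, where
\[
\deg a=n+1,\qquad a(0)=a(1)=1,\qquad a'(0)-a'(1)=z .
\]
Any $z\neq0$ can occur. These edges have $n_\tau=\eta=n$ and $h=1$. On the other interior edges use $(0,1,1)$. The data are compatible, with the fan $(1,0)$, $(0,1)$, $(-1,0)$, $(-1,-1)$ at $\gamma_j$. All edges are tame for $k\ge n+3$.

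Let $g_j$ be the trace on the edge from $\gamma_j$ to $\gamma_{j+1}$, and put $p_j=g_j(0)$ and $q_j=g_j'(0)$. Then
\[
-L_{\gamma_j}=g_j''(0)-g_{j-1}''(1)+z\,q_j .
\]

For $k=n+4$ the middle cycle satisfies (R1) and (R3), and (R2) reads $z=12$. The dimension is $\chi_k+1$ if $z=12$, and $\chi_k$ otherwise. As there is no crossing vertex, $R_k$ cannot be replaced by $F_+$.

For $k=n+3$ the $g_j$ are cubics, and
\[
-L_{\gamma_j}=6(p_{j+1}-p_{j-1})-2q_{j-1}+(z-8)q_j-2q_{j+1}.
\]
So $\Lambda$ is defined by $\lambda_{j-1}=\lambda_{j+1}$ and $(z-8)\lambda_j=4\lambda_{j+1}$. Take $z=4$. By Proposition \ref{prop:reduce}, the dimension is $\chi_k+1$ if $L$ is even and $\chi_k$ if $L$ is odd, although no component is resonant. Thus, for every $n\ge1$, the bound $n+4$ in Corollary \ref{cor:all} cannot be lowered.

\subsection{A flat torus}

Consider the three-direction triangulation of a torus, with the constant data $(-1,1,1)$. Its $G^1$ splines are the periodic $C^1$ splines. Here $n=\eta=0$, and Theorem \ref{thm:all} applies for $k\ge4$. Every fan can be taken to be a regular hexagon, with all $\alpha_e$ equal and $\zb_\gamma=0$.

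Let $k=4$. Condition (R2) holds because $\sum_i(-1)^i=0$ and $\sum_i(-1)^i\ub_i=0$. Condition (R3) holds with $\lambda_\gamma=1$, because the two ends of an edge have indices $i$ and $i+3$. The whole mesh is thus one resonant component, and
\[
\dim\cS^1_4(\cM)=\chi_4+1=6F_0+1 .
\]
So the formula $\chi_4+F_+$, which holds for all planar triangulations by \cite{APS}, needs the resonance term on closed surfaces even when the gluing data are constant.

\end{document}
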